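\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\emm}{{\mathfrak{m}}}
\newcommand{\eh}{{\mathfrak{h}}}
\newcommand{\esl}{{\mathfrak{sl}}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Qh}{{\mathcal Q}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\Yh}{{\mathcal Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{rem}{\noindent {\bf Remark}}{}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill} $\Box$\medskip}

\begin{document}
\title{Continued fractions over $\F_2$ with partial quotients of degree at most two, a density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
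\maketitle
\thispagestyle{empty}

\section{The density theorem}
\label{sec:1}

The papers \cite{MS} and \cite{N} study an analogue of Zaremba's conjecture for polynomials over a finite field. See \cite{M} for a survey. Let $A = \F_2 [t]$. A reduced fraction $g/f$ with $f,g \in A$ and $\deg g < \deg f$ has a unique continued fraction expansion
\begin{equation} \label{eq:1}
g / f = [0 ; a_1 , \ldots , a_j] \quad \mbox{with} \; a_i \in A \; \mbox{and} \; \deg a_i \ge 1 \; .
\end{equation}
For irreducible $f$, Mesirov and Sweet \cite{MS} found a numerator $g$ such that all $a_i$ are linear. They conjectured that for arbitrary $f$ one can achieve $\deg a_i \le 2$. The best general bound known to us is Niederreiter's $\deg a_i = O (\log \deg f)$, see \cite{N}. The results of \cite{Bl} and \cite{Fr} for other finite fields need the field to be large in terms of $\deg f$.

The bound $2$ cannot be lowered, even if one only asks for a positive proportion of all $f$. Indeed, there are $2^n$ expansions \eqref{eq:1} with linear $a_i$ and $\deg f = n$. By \cite{Bl} Proposition 2, a denominator which occurs among them does so $2^{\omega}$ times, where $\omega$ is the number of its distinct non-linear prime factors, and $\omega$ exceeds any given bound for almost all $f$. A conjectural formula for the proportion which occurs is given in \cite{Gi}.

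Over the integers, Bourgain and Kontorovich \cite{BK} proved that almost every number is a denominator with partial quotients at most $50$. Building on \cite{FK}, Huang \cite{H} replaced $50$ by $5$. A power saving for the number of exceptions comes from \cite{MOW}. The recent preprints \cite{S} and \cite{Z} treat all integer denominators, with a large bound. The last three papers use expansion in $\SL_2 (\Z / q)$. For quotients of $\F_p [t]$ we know of such expansion theorems only for special moduli, as in \cite{LS}.

In this note we prove the conjecture of Mesirov and Sweet for almost all $f$, with a power saving and with an asymptotic formula for the number of numerators. Let $R (f)$ be the number of reduced fractions \eqref{eq:1} with denominator $f$ and $\deg a_i \le 2$ for all $i$. Let $\varphi (f)$ be the order of $(A / f)^{\times}$ and let $F_1 = F_2 = 1, F_3 = 2 , \ldots$ be the Fibonacci numbers.

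\begin{theorem}
\label{t1}
There is a constant $c > 0$ such that
\[
\sum_{\deg f = n} \Big( \frac{R (f)}{F_{n+1}} - \frac{2 \varphi (f)}{2^n} \Big)^2 = O (2^{(1-c) n}) \; .
\]
In particular, all but $O (2^{(1 - c/2) n})$ of the $2^n$ polynomials of degree $n$ over $\F_2$ are denominators of a continued fraction whose partial quotients have degree at most two.
\end{theorem}

We do not show that the set of exceptions is empty, so the conjecture for every individual $f$ remains open.

The proof uses the circle method. On the minor arcs we adapt the argument of \cite{BK} in the form given to it by Frolenkov and Kan \cite{FK}, \cite{K}. On the major arcs we need equidistribution with an exponential error term, uniformly for all moduli and at the infinite place. This is theorem \ref{t4}. It rests on the multiplicity argument of Sarnak and Xue \cite{SX}, which Gamburd \cite{Ga} applied to thin groups, and on a non-integrability property in the spirit of \cite{D}. Characteristic two causes two difficulties. For $Q$ with repeated factors the group $\SL_2 (A/Q)$ has a large centre and rather small representations. Moreover our matrices do not generate $\SL_2 (A/Q)$ in general, see Example \ref{t6}.

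\section{Words modulo $Q$}
\label{sec:2}

We begin with the elementary properties of the matrices attached to continued fractions. After that we study their action on vectors modulo a polynomial $Q$.

Let $K = \F_2 ((t^{-1}))$ with $|x| = 2^{\deg x}$, and let $\emm = t^{-1} \F_2 [[t^{-1}]]$. On $K^2$ we use the maximum norm. The letter $P$ denotes an irreducible polynomial and $\tau (Q)$ the number of divisors of $Q$. We will use the standard bounds $\tau (Q) \ll_{\varepsilon} |Q|^{\varepsilon}$ and $\varphi (Q) \gg |Q| / (1 + \deg Q)$. Note that $A^{\times} = \{ 1 \}$. In $\SL_2 (A)$ set
\[
u (a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix} , \quad
\sigma = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} , \quad
l (a) = \sigma u (a) \sigma \; , \quad
M_a = u (a) \sigma = \begin{pmatrix} a & 1 \\ 1 & 0 \end{pmatrix} .
\]
A {\it letter} is a polynomial of degree one or two. A {\it word} is a product $\gamma = M_{a_1} \cdots M_{a_j}$ with letters $a_i$, and its degree is $\ell (\gamma) = \sum \deg a_i$. The entry $\gamma_{11}$ has degree $\ell (\gamma)$. For $j \ge 1$ the other entries have smaller degree, and $\gamma_{21} / \gamma_{11} = [0 ; a_1 , \ldots , a_j]$. Hence the first column determines the letters. So does the first row, since transposition reverses a word. If $\Omega_n$ is the set of words of degree $n = \deg f$, then $R (f)$ is the number of $\gamma \in \Omega_n$ with $\gamma_{11} = f$. There are two linear and four quadratic letters, which gives
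\begin{equation} \label{eq:2}
|\Omega_n| = 2^n F_{n+1} \asymp \lambda^n \quad \mbox{with} \; \lambda = 1 + \sqrt{5} = 4^{\delta} \; , \; \delta = 0.8471 \ldots
\end{equation}
Let $\Qh = \{ M_a \mid \deg a = 2 \}$ and $\Omega_{-1} = \emptyset$. For $0 \le m \le n$ we can {\it cut at $m$}:
\begin{equation} \label{eq:3}
\Omega_n = \Omega_m \cdot \Omega_{n-m} \; \sqcup \; (\Omega_{m-1} \Qh) \cdot \Omega_{n-m-1} \; .
\end{equation}
The first factor has degree $m$ or $m+1$. The second case does not occur if $m = 0$ or $m = n$.

Words act on $\emm$ by $\gamma \cdot y = (\gamma_{21} + \gamma_{22} y) / (\gamma_{11} + \gamma_{12} y)$. This multiplies distances by $4^{-\ell (\gamma)}$. Distinct fractions with denominators of degree $\ell$ are at distance at least $4^{-\ell}$. Therefore
\begin{equation} \label{eq:4}
|\gamma \cdot y - \gamma' \cdot y'| \ge 4^{-\ell} \quad \mbox{for} \; \gamma \neq \gamma' \; \mbox{in} \; \Omega_{\ell} \; \mbox{and} \; y , y' \in \emm \; .
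\end{equation}
Set $x (\gamma) = \gamma_{12} / \gamma_{11} = \gamma^T \cdot 0$. For $x_0 \in K$ and $0 \le b \le 2L$ we have
\begin{equation} \label{eq:5}
\# \{ \gamma \in \Omega_L \mid |x (\gamma) - x_0| \le 2^{-b} \} \ll \lambda^{L - b/2} \; .
\end{equation}
For $b \le 2$ this is \eqref{eq:2}. Otherwise cut $\gamma^T$ at $\lfloor (b-3)/2 \rfloor$. The first factor has degree less than $b/2$, so by \eqref{eq:4} it is determined by its degree.

For $Q \neq 0$ let $X_Q$ be the set of unimodular vectors in $(A/Q)^2$ and set $G_Q = \SL_2 (A/Q)$. This group is generated by the $u (a)$ and $l (a)$, and it is transitive on $X_Q$. Let $\Gamma \subset \SL_2 (A)$ be the group generated by $\sigma , u (1) , u (t)$ and $u (t^2)$. It contains all words.

\begin{prop}
\label{t2}
The group $\Gamma$ acts transitively on $X_Q$ for every $Q$.
\end{prop}

\begin{proof}
{\it Squarefree moduli.} If $\deg Q \le 3$, then $\Gamma$ maps onto $G_Q$ since its image contains all $u (a)$ and $l (a)$. Let $\deg P \ge 2$ and $\kappa = A/P$. By Dickson's theorem, a subgroup of $\SL_2 (\kappa)$ which has order divisible by $4$ and fixes no line in $\kappa^2$ is conjugate to $\SL_2$ of a subfield, cf.\ \cite{Hu} II.8.27. This applies to the image of $\Gamma_1 = \langle \sigma , u (1) , u (t) \rangle$. Since $\tr M_t = t$ generates $\kappa$, already $\Gamma_1$ maps onto the simple group $G_P$.

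Let $P \neq P'$ have degree at least two. Every isomorphism $G_P \to G_{P'}$ is the composition of a field isomorphism and an inner automorphism. Looking at traces, we see that it cannot send $M_t$ to $M_t$. By Goursat's lemma $\Gamma$ maps onto $G_P \times G_{P'}$. A subgroup of a finite product of non-abelian finite simple groups which maps onto all pairs of factors is the whole product. Finally $G_{t (t+1)}$ is solvable, so it has no non-trivial quotient in common with such a product. Thus $\Gamma$ maps onto $G_Q$ for every squarefree $Q$.

{\it Prime powers.} Let $P$ be arbitrary and $\kappa = A/P$. For $i \ge 1$ let $\eh_i$ consist of the classes modulo $P$ of the matrices $X$ with $1 + P^i X \in \Gamma$. This is an additive subgroup of $\esl_2 (\kappa)$, stable under conjugation by $\SL_2 (\kappa)$. We claim that $\eh_i = \esl_2 (\kappa)$ for all $i$, so that $\Gamma$ maps onto every $G_{P^j}$.

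Let $E = u (1) - 1$. In characteristic two every element of $\esl_2 (\kappa)$ is the sum of a scalar and a nilpotent matrix. The non-zero nilpotent matrices are all conjugate to $E$, and they generate $\esl_2 (\kappa)$ additively. So it suffices to find in $\eh_i$ either a non-zero nilpotent matrix, or a non-scalar matrix together with all scalars.

If $\deg P = 1$, the claim for $i = 1,2$ is the case $Q = P^3$ above. Let $\deg P \ge 2$ and $i = 1$. We use the form
\[
h (f,g) = \frac{d}{dt} \big( (t^2 + t) fg \big) + f^2 + g^2 \; ,
\]
a homogeneous version of the equation by which Baum and Sweet \cite{BS} describe the series with linear partial quotients. Its class modulo $P$ depends only on $(f,g)$ modulo $P^2$, and $h (af , ag) = a^2 h (f,g)$. It is symmetric, and
\[
h (f + ag , g) = h (f,g) + g^2 \Big( \frac{d}{dt} \big( (t^2 + t) a \big) + a^2 \Big) \; .
\]
The last bracket vanishes for $a = 1$ and $a = t$. It equals $(t^2 + t)^2$ for $a = t^2$. So $\Gamma_1$ preserves $h$, whereas $u (t^2)$ does not preserve $h$ modulo $P$. Choose $\gamma \in \Gamma_1$ with $\gamma^{-1} u (t^2) = 1 + PX$. Then $X$ is not scalar modulo $P$, since otherwise $1 + PX$ would preserve $h$ modulo $P$. Hence $\eh_1$ contains the sum of $E$ and a scalar. Adding to it its conjugate by $\mathrm{diag} (y , y^{-1})$ with $y \in \kappa \setminus \F_2$, we get $(y^2 + 1) E \in \eh_1$. This settles $i = 1$.

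For every $P$ we can now choose $z \in \Gamma$ with $z \equiv 1 + P \bmod P^2$. Over the localization of $A$ at $P$ write $z = (1 + P) (1 + P^2 Y)$. The equation $\det z = 1$ gives $\tr Y \equiv 1 \bmod P$. Let $i \ge 2$ and assume the claim for all smaller indices. Taking group commutators we get $[\eh_1 , \eh_{i-1}] \subset \eh_i$. Since $[yE , E^T] = y$, all scalars lie in $\eh_i$. For $i \ge 3$ the commutator of $z$ with an element representing $E \in \eh_{i-2}$ yields $[Y,E] \in \eh_i$. Its upper right entry is $\tr Y = 1$, so it is not scalar. For $i = 2$ and $\deg P \ge 2$ the commutator of $z$ with a lift of $u (y)$ yields $u (y) Y u (y)^{-1} + Y \in \eh_2$. Its upper right entry is $y (1 + y Y_{21})$, which is non-zero for some $y \in \kappa$. The claim follows.

{\it General moduli.} Let $\overline{\Gamma}$ be the image of $\Gamma$ in $G_Q = \prod G_{P^j}$. Fix one factor and set $N = \overline{\Gamma} \cap G_{P^j}$. By the previous step $N$ is normal in $G_{P^j}$. By the first step there is an element of $\overline{\Gamma}$ which has order $3$ modulo $P$ and is trivial modulo the other primes dividing $Q$. The kernels of the reduction maps are $2$-groups, so its $2^i$-th power lies in $N$ for large $i$. Hence the image of $N$ in $G_P$ has index at most two, and $G_{P^j} / N$ is a $2$-group. This quotient is generated by the conjugates of $U = \{ u (a) \}$. A proper subgroup of a finite $2$-group lies in a proper normal subgroup, and therefore $G_{P^j} = NU$. Since $U$ fixes $e_1 = (1,0)^T$, the group $N$ is transitive on $X_{P^j}$. This holds for each factor of $X_Q = \prod X_{P^j}$.
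\end{proof}

Let $\rho$ be the representation of $G_Q$ on $L^2 (X_Q)$, formed with the uniform probability measure. Let $H_Q$ be the orthogonal complement of the functions coming from $X_{Q'}$ for proper divisors $Q'$ of $Q$. The Chinese remainder theorem gives
\begin{equation} \label{eq:6}
H_Q = \bigotimes_{P^j \| Q} H_{P^j} \quad \mbox{and} \quad L^2 (X_Q) = \bigoplus_{Q' \mid Q} H_{Q'} \; ,
\end{equation}
where $H_1$ consists of the constants. Let $Z \subset G_Q$ be the group of scalar matrices. A scalar $y$ satisfies $y^2 \equiv 1 \bmod P^j$ if and only if $y \equiv 1 \bmod P^{\lceil j/2 \rceil}$. Thus
\[
|Z| = \prod_{P^j \| Q} |P|^{\lfloor j/2 \rfloor} \le |Q|^{1/2} \; .
\]

\begin{prop}
\label{t3}
Let $\deg Q \ge 1$. There is an integer $1 \le m \le 3 \deg Q$ such that for $L \in \{ m-1 , m \}$ and all complex numbers $c (\gamma)$ of modulus at most one, we have the following bound for the operator norm on $H_Q$:
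\[
\Big\| \sum_{\gamma \in \Omega_L} c (\gamma) \rho (\gamma) \Big\| \ll |\Omega_L| \, |Q|^{-1/25} \; .
\]
The implied constant is absolute.
\end{prop}

\begin{proof}
It suffices to bound the norm on an irreducible $G_Q$-submodule $W$ of $H_Q$. We first show that
\begin{equation} \label{eq:7}
\dim W \ge \varphi (Q) \, \tau (Q)^{-1} |Z|^{-1/2} \; .
\end{equation}
By \eqref{eq:6} we may assume for this that $Q = P^j$. The group $\GL_2 (A/Q)$ acts on $H_Q$ as well. Let $V$ be an irreducible submodule for it which contains a copy of $W$. The normal closure of $u (P^{j-1} A)$ in $G_Q$ is the kernel of $G_Q \to G_{P^{j-1}}$, and this kernel is transitive on the fibres of $X_Q \to X_{P^{j-1}}$. So $u (P^{j-1} A)$ acts non-trivially on $V$. Hence $V$ contains a character of $U \cong A/Q$ which is non-trivial on the minimal ideal. Its conjugates under the matrices $\mathrm{diag} (y,1)$ are pairwise distinct, and we get $\dim V \ge \varphi (Q)$.

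By Clifford's theorem the irreducible $G_Q$-constituents of $V$ all have the same dimension. Their number is at most $\dim \End_{G_Q} V$. The scalars act on $V$ by a character. Therefore $V$ lies in a representation of $G_Q$ induced from a character of the upper triangular group $B$. By Mackey's formula, $\dim \End_{G_Q} V$ is at most the number of orbits of $B$ on the projective line over $A/Q$. The points whose second coordinate is a unit form one orbit. On the other points $(1 : x)$, where $P \mid x$, the group $B$ acts by $x \mapsto x / (y^2 + ayx)$ with $y$ a unit and $a$ arbitrary. Thus the orbits of those $x$ which have valuation $i \in \{ 1 , \ldots , j \}$ correspond to the square classes of $(A / P^{\min (i , j-i)})^{\times}$. There are $|P|^{\lfloor \min (i , j-i) / 2 \rfloor} \le |Z|^{1/2}$ of these. In total there are at most $(j+1) |Z|^{1/2}$ orbits, which proves \eqref{eq:7}.

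Set $J = |Q|^3 / |Z|$, so that $|G_Q / Z| \le J$. Define $m$ by $(16 / \lambda)^{m-1} < J \le (16 / \lambda)^m$. Next we bound the number $\Pi$ of pairs $\gamma , \gamma' \in \Omega_L$ with the same image in $G_Q / Z$. For such a pair $g = \gamma^{-1} \gamma'$ is scalar modulo $Q$. Let $b \le 2L$ be the largest degree of an entry of $g$. The first row of $\gamma g = \gamma'$ shows that $|g_{1i} + x (\gamma) g_{2i}| \le 1$ for $i = 1,2$. Given $g$, this confines $x (\gamma)$ to a ball of radius $2^{-b}$. By \eqref{eq:5} there are $\ll \lambda^{L - b/2}$ choices for $\gamma$.

As for $g$, we have $g^2_{11} \equiv 1 \bmod Q$ and $g_{11} g_{22} \equiv 1 \bmod Q^2$. This leaves $\ll 1 + 2^b |Z| / |Q|$ choices for $g_{11}$, and then $\ll 1 + 2^b / |Q|^2$ choices for $g_{22}$. If $g_{11} g_{22} \neq 1$, the divisor bound leaves $\ll_{\varepsilon} |Q|^{\varepsilon}$ choices for $(g_{12} , g_{21})$. Otherwise $g_{11} = g_{22} = 1$ and $g_{12} g_{21} = 0$, and there are $\ll 1 + 2^b / |Q|$ such $g$. Summing over $b$ and changing $\varepsilon$ we find
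\begin{align*}
\Pi & \ll_{\varepsilon} |Q|^{\varepsilon} \sum_{b \le 2L} \lambda^{L - b/2} \Big( 1 + 2^b \frac{|Z|}{|Q|} + \frac{4^b}{J} \Big) \\
& \ll_{\varepsilon} |Q|^{\varepsilon} \lambda^L \Big( 1 + (4 / \lambda)^L \frac{|Z|}{|Q|} + \frac{(16 / \lambda)^L}{J} \Big) \; .
\end{align*}
Put $\nu = (4 - 4 \delta) / (4 - 2 \delta) < 0.266$. Then $(4 / \lambda)^L \asymp J^{\nu / 2} \le |Q|^{1/2}$. So the last bracket is bounded and $\Pi \ll_{\varepsilon} |Q|^{\varepsilon} \lambda^L$.

The group $Z$ acts on $W$ by scalars. On $W$ our operator therefore has the form $\sum_g C (g) \rho (g)$, where $g$ runs over representatives of $G_Q / Z$ and $\sum |C (g)|^2 \le \Pi$. By Schur's relations the matrix coefficients of $W$ are orthogonal on this set of representatives, with square norm $|G_Q / Z| / \dim W$. Bessel's inequality bounds the square of the Hilbert--Schmidt norm by $J \Pi / \dim W$. Since $J \lambda^{-L} \asymp J^{\nu}$, it follows from \eqref{eq:7} that
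\[
\frac{J \Pi}{\lambda^{2L} \dim W} \ll_{\varepsilon} |Q|^{3 \nu - 1 + \varepsilon} |Z|^{1/2 - \nu} \le |Q|^{5 \nu / 2 - 3/4 + \varepsilon} \; .
\]
We have $5 \nu / 2 - 3/4 < - 0.085 < -2/25$.
\end{proof}

We also have to control the leading coefficients of $\gamma_{11}$. Words act on the set $\Yh = (1 + \emm) \times \emm \subset K^2$ by $\gamma * z = t^{-\ell (\gamma)} \gamma z$, and this action respects congruences modulo powers of $\emm$. Let $\chi$ be a continuous character of $1 + \emm$. Its {\it conductor} is the least $k \ge 0$ such that $\chi$ is trivial on $1 + \emm^{k+1}$. If $k \ge 1$, then $\chi (1 + y) = -1$ whenever $|y| = 2^{-k}$.

Let $\Wh (Q , \chi)$ be the space of functions $\Phi : X_Q \times \Yh \to \C$ with the following properties:\\
{\bf a} The function $\Phi (\cdot , z)$ lies in $H_Q$ and depends only on $z$ modulo $\emm^{k+1}$.\\
{\bf b} $\Phi (v , yz) = \chi (y) \Phi (v,z)$ for $y \in 1 + \emm$.

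For $y \in \emm$ write $\Phi_y = \Phi (\cdot , (1,y)^T)$, and set $\| \Phi \| = \max_y \| \Phi_y \|$. A word acts on $\Wh (Q , \chi)$ by $(\gamma^* \Phi) (v,z) = \Phi (\gamma v , \gamma * z)$. Explicitly
\begin{equation} \label{eq:8}
(\gamma^* \Phi)_y = \chi (t^{-\ell (\gamma)} \gamma_{11}) \, \chi (1 + x (\gamma) y) \, \rho (\gamma)^{-1} \Phi_{\gamma \cdot y} \; .
\end{equation}
Set $T_n = \sum_{\gamma \in \Omega_n} \gamma^*$ and $p_n = \| T_n \| / |\Omega_n|$. Since $\| \gamma^* \| \le 1$ we have $p_n \le 1$.

\begin{theorem}
\label{t4}
There are constants $c_0 , C > 0$ with the following property. Let $\deg Q = d$, let $\chi$ have conductor $k$, and assume that $d + k \ge 1$. Then on $\Wh (Q , \chi)$ we have $p_n \le 2^{-c_0 n}$ for all $n \ge C (d+k)$.
\end{theorem}

\begin{proof}
For $n > m \ge 1$ the decomposition \eqref{eq:3} gives
\[
p_n \le \alpha \, p_m p_{n-m} + (1 - \alpha) \, p_{m-1} p_{n-m-1} \quad \mbox{with} \; \alpha = \frac{F_{m+1} F_{n-m+1}}{F_{n+1}} \in [ \tfrac{1}{2} , 1 ] \; .
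\]
With $\vartheta_m = \max (p_m , (p_m + p_{m-1}) / 2)$ we obtain $p_n \le \vartheta^{\lfloor n / (m+1) \rfloor}_m$ by induction. So it suffices to find, for each pair $(Q , \chi)$, an integer $m \ll d + k$ with $\vartheta_m \le 2^{-2 c_0 (m+1)}$. We distinguish three cases.

{\it Large $k$.} Let $L \in \{ k-1 , k \}$ and cut $\Omega_L$ at $\lceil k/2 \rceil$. Consider one of the two resulting product sets $\Ah_1 \cdot \Ah_2$. For $\gamma_1 \in \Ah_1$ and $y \in \emm$ we have $\gamma_1 \cdot y \equiv \gamma_1 \cdot 0 \bmod \emm^{k+1}$. For $\| \Phi \| \le 1$ formula \eqref{eq:8} therefore reads
\[
(\gamma^*_1 \Phi)_y = \chi (1 + x (\gamma_1) y) \, \xi (\gamma_1) \; ,
\]
where $\xi (\gamma_1) \in H_Q$ has norm at most one and does not depend on $y$. For $x , x' \in \emm$ the substitution $y' = y / (1 + x'y)$ shows that
\[
\sum_{y \in \emm / \emm^k} \chi (1 + xy) \overline{\chi (1 + x'y)} = \sum_{y' \in \emm / \emm^k} \chi (1 + (x + x') y') \; ,
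\]
and this vanishes unless $x \equiv x' \bmod \emm^k$. Fix $y_0 \in \emm$. The words in $\Ah_1$ and $\Ah_2$ have degree $k/2 + O (1)$. By \eqref{eq:4} the maps $\gamma_1 \mapsto x (\gamma_1)$ and $\gamma_2 \mapsto \gamma_2 \cdot y_0$ to $\emm / \emm^k$ thus have fibres of bounded size. The Cauchy--Schwarz inequality now gives
\begin{align*}
\Big\| \sum_{\gamma_1 , \gamma_2} (\gamma^*_2 \gamma^*_1 \Phi)_{y_0} \Big\|^2 & \ll |\Ah_2| \sum_{y \in \emm / \emm^k} \Big\| \sum_{\gamma_1} \chi (1 + x (\gamma_1) y) \, \xi (\gamma_1) \Big\|^2 \\
& \ll 2^k |\Ah_1| \, |\Ah_2| \; .
\end{align*}
Hence $\vartheta_k \ll (2 / \lambda)^{k/2}$ uniformly in $Q$. So there is an absolute constant $k_0$ such that $\vartheta_k \le 2^{-(k+1)/4}$ for $k > k_0$.

{\it Bounded $k$ and large $d$.} Let $k \le k_0$. The vector $\Phi_{\gamma \cdot y}$ in \eqref{eq:8} takes at most $2^{k_0}$ values. Group the words accordingly and apply Proposition \ref{t3} to the adjoint of each partial sum. This yields $m \le 3d$ with $\vartheta_m \ll 2^{-d/25}$. So there is an absolute constant $d_0$ such that $\vartheta_m \le 2^{-d/30}$ for $d > d_0$.

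{\it Bounded $k$ and $d$.} Finitely many pairs $(Q , \chi)$ remain. For each of them it is enough to find some $m \ge 1$ with $p_m < 1$.

If $k = 0$, then $\Wh (Q , \chi) = H_Q$ with $d \ge 1$. If we had $p_2 = 1$, some non-zero vector in $H_Q$ would be fixed by all $\gamma \gamma'^{-1}$ with $\gamma , \gamma' \in \Omega_2$. Using the quadratic letters we find $u (1)$ and $u (t)$ among these elements. We also find $M_t^2 (M_t M_{t+1})^{-1} = u (t) l (1) u (t)$ and $M_{t^2} M^{-2}_t$. Since $\sigma = u (1) l (1) u (1)$, they generate $\Gamma$. This contradicts Proposition \ref{t2}.

If $k \ge 1$, we construct two words $\gamma , \gamma'$ of the same degree $m$ with $\gamma^* = - \gamma'^*$. Both will be congruent to $1$ modulo $Q$. For $k = 1$ let $e = 2 |G_Q|$ and take
\[
\gamma = M_t M^{e-1}_{t+1} M_{t^2 + 1} M^{e-1}_{t^2} \quad \mbox{and} \quad \gamma' = M^{3e}_t \; .
\]
Here $\gamma \equiv u (1)^2 = 1 \bmod Q$. Modulo $\emm^2$ we have $M_a * z \equiv t^{-\deg a} (a z_1 , 1)^T$. Hence $\gamma * z \equiv (1 + t^{-1}) (\gamma' * z)$, as required.

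For $k \ge 2$ we choose words $\gamma_1 , \gamma'_1 , \gamma_2 , \gamma'_2$ of degree at least $k$ which are congruent to $1$ modulo $Q$. Their initial and final segments can be prescribed, because the images of the words in the finite group $G_Q$ form a subgroup. Let $\gamma_1$ end in the letter $t$ and $\gamma'_1$ in $t^2$. Let $\gamma_2$ and $\gamma'_2$ end in the same word of degree $k$. Let them begin with $\lfloor (k-2)/2 \rfloor$ letters $t$, followed by $t$ resp.\ $t^2$ if $k$ is even and by $t$ resp.\ $t+1$ if $k$ is odd. For $x = x (\gamma_1)$, $x' = x (\gamma'_1)$, $y = \gamma_2 \cdot 0$ and $y' = \gamma'_2 \cdot 0$ this gives
\[
|x + x'| = 2^{-1} \; , \quad |y + y'| = 2^{1-k} \quad \mbox{and} \quad x (\gamma_2) \equiv x (\gamma'_2) \bmod \emm^{k+1} \; .
\]
Any word $\gamma$ of degree $\ell \ge k$ satisfies
\[
t^{-\ell} \gamma \equiv t^{-\ell} \gamma_{11} \, (1 , \gamma \cdot 0)^T \, (1 , x (\gamma)) \bmod \emm^{k+1} \; .
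\]
Take $\gamma = \gamma_1 \gamma_2 \gamma'_1 \gamma'_2$ and $\gamma' = \gamma_1 \gamma'_2 \gamma'_1 \gamma_2$. Modulo $\emm^{k+1}$ their actions on $\Yh$ differ by the scalar
\[
\frac{(1 + xy) (1 + x'y')}{(1 + xy') (1 + x'y)} = 1 + \frac{(x + x') (y + y')}{(1 + xy') (1 + x'y)} \; ,
\]
on which $\chi$ has the value $-1$.
\end{proof}

\section{Proof of theorem \ref{t1}}
\label{sec:3}

For $x \in K$ let $\| x \|$ be the distance from $x$ to $A$, and similarly for vectors. Set $\psi (x) = (-1)^{x_{-1}}$ where $x_{-1}$ is the coefficient of $t^{-1}$. Let $\Theta$ be the $\F_2$-span of $t^{-1} , \ldots , t^{-n}$. The functions $f \mapsto \psi (\theta f)$ for $\theta \in \Theta$ form an orthogonal basis on the set of polynomials of degree $n$. We will compare $R$ with
\[
R_1 (f) = 2 F_{n+1} \sum_{D \mid f , \, \deg D \le n/2} \frac{\mu (D)}{|D|} \; ,
\]
where $\mu$ is the M\"obius function of $A$. By the divisor bound we have
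\begin{equation} \label{eq:9}
\frac{R_1 (f)}{F_{n+1}} = \frac{2 \varphi (f)}{2^n} + O (2^{-n/4}) \; .
\end{equation}
Set
\[
S (\theta) = \sum_{\gamma \in \Omega_n} \psi (\theta \gamma_{11}) \quad \mbox{and} \quad S_1 (\theta) = \sum_{\deg f = n} R_1 (f) \psi (\theta f) \; .
\]
In view of Parseval's identity, \eqref{eq:2} and \eqref{eq:9}, the first assertion of theorem \ref{t1} follows from an estimate
\begin{equation} \label{eq:10}
\sum_{\theta \in \Theta} |S (\theta) - S_1 (\theta)|^2 \ll |\Omega_n|^2 \, 2^{-cn} \quad \mbox{with} \; 0 < c \le 1/2 \; .
\end{equation}
The second assertion follows from the first, since every $f$ with $R (f) = 0$ contributes $\gg n^{-2}$ to the sum in the theorem.

By Dirichlet's principle every $\theta \in \Theta$ can be written as
\begin{equation} \label{eq:11}
\theta = r/Q + \beta \quad \mbox{with} \; (r,Q) = 1 \; , \; d = \deg Q \le n/2 \; \mbox{and} \; |\beta| < 2^{-d - n/2} \; .
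\end{equation}
The ultrametric inequality shows that this representation is unique. Let $k \ge 0$ be the least integer with $|\beta| < 2^{k-n}$. We call $(d,k)$ the {\it type} of $\theta$. We have $d + k \le n/2 + 1$, and at most $2^{2d+k}$ elements of $\Theta$ have type $(d,k)$. The following estimate, modelled on \cite{FK} and \cite{K}, takes care of the minor arcs.

\begin{prop}
\label{t5}
If all elements of a set $\Xi \subset \Theta$ have type $(d,k)$, then
\[
\sum_{\theta \in \Xi} |S (\theta)| \ll |\Omega_n| \, |\Xi|^{1/2} \, 2^{-(d+k)/40} \; .
\]
\end{prop}

\begin{proof}
We write $\Omega_n$ as a disjoint union of at most eight product sets $\Ah_1 \Ah_2 \Ah_3 \Ah_4$ with $\Ah_i \subset \Omega_{n_i}$ such that:\\
{\bf 1} $2 n_4 \le d$ and $n_4 = d/2 + O (1)$.\\
{\bf 2} Either $2d + k \le n_1 \le 2d + k + 1$, or $n_1 = n - n_4 < 2d + k$.\\
{\bf 3} Either $2 n_2 < k$ or $n_2 = 0$. Moreover $n_2 = k/2 + O (1)$ unless $n_3 = 0$.

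To do so, use the transpose of \eqref{eq:3} to cut off $\Ah_4$ from the right at $\max (0 , \lfloor d/2 \rfloor - 1)$. Then cut off $\Ah_1$ from the left at $2d + k$, and after that $\Ah_2$ at $\max (0 , \lfloor k/2 \rfloor - 2)$. In the last two steps take the whole remaining word if it is too short.

Consider one of the product sets and fix $\gamma_3 \in \Ah_3$. Let $a$ be the first row of $\gamma_1$, and put $w = \gamma_4 e_1$ and $v = \gamma_2 \gamma_3 w$. Then $\gamma_{11} = av$ for $\gamma = \gamma_1 \gamma_2 \gamma_3 \gamma_4$. The vectors $v$ and $w$ are unimodular, with $|v| = |v_1| = 2^{n - n_1}$ and $|w| = 2^{n_4}$. We claim that the inequality
\begin{equation} \label{eq:12}
\| \theta v - \theta' v' \| < 2^{-n_1}
\end{equation}
for two triples $(\theta , \gamma_2 , \gamma_4)$ and $(\theta' , \gamma'_2 , \gamma'_4)$ in $\Xi \times \Ah_2 \times \Ah_4$ forces the triples to be equal. Put $\Delta = \det (w , w')$. By {\bf 1} we have $|\Delta| < 2^d$. If $\Delta = 0$, then $w = w'$ and $\gamma_4 = \gamma'_4$.

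Suppose first that $n_1 \ge 2d + k$. Then $|\beta v|$ and $|\beta' v'|$ are less than $2^{k - n_1} \le 2^{-2d}$. So \eqref{eq:12} gives $\| rv / Q - r'v' / Q' \| < 2^{-2d}$, and this distance must be zero. It follows that
\[
Q = Q' \; , \quad rv \equiv r'v' \bmod Q \quad \mbox{and} \quad |\beta v - \beta' v'| < 2^{-n_1} \; .
\]
If $k \ge 1$, we have $|\beta v_1| = 2^{k - 1 - n_1}$, and the last inequality implies $|v_2 / v_1 - v'_2 / v'_1| \le 2^{-k}$. By \eqref{eq:4} and {\bf 3} we get $\gamma_2 = \gamma'_2$. If $k = 0$ this holds because $n_2 = 0$. Now $rw \equiv r'w' \bmod Q$, so $Q$ divides $\Delta$ and $\Delta = 0$. Thus $v = v'$. This gives $r \equiv r' \bmod Q$ and $|\beta - \beta'| < 2^{-n}$, that is $\theta = \theta'$.

Now suppose that $n_1 = n - n_4$, so that $v = w$. Taking the determinant with $w'$ in \eqref{eq:12} we get $\| \theta \Delta \| < 2^{2 n_4 - n} \le 2^{-d}$. If $\Delta$ were non-zero, we would have $\| r \Delta / Q \| \ge 2^{-d} > |\beta \Delta|$ by \eqref{eq:11}, a contradiction. So $w = w'$ and $\| (\theta - \theta') w \| < 2^{-n_1}$. Multiplying by $\gamma^{-1}_4$ we find $|\theta - \theta'| < 2^{n_4 - n_1}$. Since $2 n_4 \le n_1$, this implies $|(\theta - \theta') w| < 1$ and hence $|(\theta - \theta') w| < 2^{-n_1}$. Again $|\theta - \theta'| < 2^{-n}$, and the claim is proved.

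Let $\epsilon (\theta) = \pm 1$ be the sign of $S (\theta)$. We apply the Cauchy--Schwarz inequality in $\gamma_1$ and extend the sum to all rows $a \in A^2$ with $|a| \le 2^{n_1}$. The sum of $\psi (ax)$ over these rows vanishes unless $\| x \| < 2^{-n_1}$. By the claim only the diagonal terms survive:
\[
\Big| \sum_{\gamma_1} \sum_{\theta , \gamma_2 , \gamma_4} \epsilon (\theta) \psi (\theta av) \Big|^2 \le |\Ah_1| \, 4^{n_1 + 1} \, |\Xi| \, |\Ah_2| \, |\Ah_4| \; .
\]
Summing over $\gamma_3$ we see that our product set contributes $\ll |\Omega_n| \, |\Xi|^{1/2} \, 2^{s}$ with
\[
s = (1 - \delta) n_1 - \delta (n_2 + n_4) \; .
\]
If $n_3 \neq 0$, then {\bf 1}--{\bf 3} give
\[
s \le (2 - \tfrac{5}{2} \delta) d + (1 - \tfrac{3}{2} \delta) k + O (1) \le - (d+k) / 9 + O (1) \; .
\]
If $n_3 = 0$, then $s = n_1 - \delta n$. We have $n_1 \le 2d + k + 1 \le d + n/2 + 2$ and $n_1 \le n - d/2 + O (1)$. Adding the first inequality to twice the second, we get $n_1 \le 5n/6 + O (1)$. Since $\delta - 5/6 > 1/80$, it follows that $s \le -n/80 + O (1) \le - (d+k) / 40 + O (1)$.
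\end{proof}

We can now prove \eqref{eq:10}. Set $\eta = \min (1/C , c_0 / 4 , 1/4)$ with the constants of theorem \ref{t4}.

First we compute $S_1$. Let $\deg D \le n/2$. The sum of $\psi (\theta f)$ over the multiples $f$ of $D$ of degree $n$ vanishes unless $\| \theta D \| < 2^{\deg D - n}$. By the uniqueness in \eqref{eq:11} this condition means that $k = 0$ and $Q \mid D$. In that case all terms are equal to $\psi (\beta t^n)$. Hence $S_1 (\theta) = 0$ for $k \ge 1$, and
\[
S_1 (\theta) = 2 \, |\Omega_n| \, \psi (\beta t^n) \sum_{Q \mid D , \, \deg D \le n/2} \frac{\mu (D)}{|D|^2} \quad \mbox{for} \; k = 0 \; .
\]
In particular $S_1 (\theta) \ll |\Omega_n| \, 4^{-d}$. We have $\prod_P (1 - |P|^{-2}) = 1/2$ and $|X_Q| = |Q|^2 \prod_{P \mid Q} (1 - |P|^{-2})$. Completing the sum over $D$ therefore gives
\begin{equation} \label{eq:13}
S_1 (\theta) = |\Omega_n| \big( \Lambda (\theta) + O (2^{-n/2}) \big) \; ,
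\end{equation}
where $\Lambda (\theta) = \psi (\beta t^n) \mu (Q) / |X_Q|$ for $k = 0$ and $\Lambda (\theta) = 0$ for $k \ge 1$.

Consider a type with $d + k > \eta n$. Order the elements $\theta_1 , \theta_2 , \ldots$ of this type so that $|S (\theta_i)|$ decreases. Proposition \ref{t5} for $\Xi = \{ \theta_1 , \ldots , \theta_i \}$ shows that $|S (\theta_i)|^2 \ll i^{-1} |\Omega_n|^2 \, 2^{-(d+k)/20}$. Summing over $i \le 2^n$ and over the types, and using the bound for $S_1$, we get
\begin{equation} \label{eq:14}
\sum_{\theta : \, d + k > \eta n} \big( |S (\theta)|^2 + |S_1 (\theta)|^2 \big) \ll |\Omega_n|^2 \, n^3 \, 2^{-\eta n / 20} \; .
\end{equation}

Finally let $d + k \le \eta n$. For $v = \gamma e_1 \bmod Q$ and $z = \gamma * e_1$ we have
\[
\psi (\theta \gamma_{11}) = \psi (r v_1 / Q) \, \psi (\beta t^n z_1) \; .
\]
By \eqref{eq:6} the first factor is a sum of $\tau (Q) \le 2^d$ functions $\xi_{Q'} \in H_{Q'}$ of norm at most one. M\"obius inversion shows that its mean value $\xi_1$ is $\mu (Q) / |X_Q|$. The second factor is a function on the group $(1 + \emm) / (1 + \emm^{k+1})$ of order $2^k$. Thus it is a linear combination of characters $\chi$ of conductor at most $k$, with coefficients of modulus at most one. For $k = 0$ it is the constant $\psi (\beta t^n)$. For $k \ge 1$ it changes sign when $t^{-k}$ is added to $z_1$, so the trivial character does not occur.

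The function $\Phi (v,z) = \xi_{Q'} (v) \chi (z_1)$ lies in $\Wh (Q' , \chi)$, and the sum of $\Phi (\gamma e_1 , \gamma * e_1)$ over $\gamma \in \Omega_n$ is $(T_n \Phi) (e_1 , e_1)$. The pair $Q' = 1 , \chi = 1$ contributes $|\Omega_n| \Lambda (\theta)$ to $S (\theta)$. For every other pair theorem \ref{t4} applies and gives
\[
|(T_n \Phi) (e_1 , e_1)| \le |X_{Q'}|^{1/2} \, \| T_n \Phi \| \le 2^d \, |\Omega_n| \, 2^{-c_0 n} \; .
\]
Together with \eqref{eq:13} we obtain
\[
S (\theta) - S_1 (\theta) \ll |\Omega_n| \, (2^{2d + k - c_0 n} + 2^{-n/2}) \; .
\]
There are $\ll n^2 2^{2 \eta n}$ elements $\theta$ with $d + k \le \eta n$. Their contribution to \eqref{eq:10} is therefore
\[
\ll |\Omega_n|^2 \, n^2 \, (2^{(6 \eta - 2 c_0) n} + 2^{(2 \eta - 1) n}) \le |\Omega_n|^2 \, n^2 \, (2^{-c_0 n / 2} + 2^{-n/2}) \; .
\]
Combined with \eqref{eq:14} this proves \eqref{eq:10} and hence theorem \ref{t1}.

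\begin{example}
\label{t6}
\em It is essential that Proposition \ref{t2} and theorem \ref{t4} concern vectors, because the matrices themselves are not equidistributed. The group $\SL_2 (A / t^2)$ is the semidirect product of $\esl_2 (\F_2)$ and $\SL_2 (\F_2) \cong S_3$. The three non-zero nilpotent matrices form a basis of $\esl_2 (\F_2)$ which is permuted by $S_3$. The sum of the coordinates in this basis and the sign of $S_3$ together define a homomorphism $\SL_2 (A / t^2) \to A / t^2$ which sends both $u (a)$ and $l (a)$ to $a$. The same holds for $(t+1)^2$. For $Q = t^2 (t+1)^2$ we thus get a surjection $G_Q \to A/Q$. It maps $\Gamma$ onto the span of $1 , t$ and $t^2$, which has index two. So at least half of the classes in $G_Q$ contain no word. This causes no local obstruction for the denominators, since the missing coset is represented by $u (t^3)$, which fixes $e_1$.
\end{example}

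\end{document}
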